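\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Id}{\operatorname{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Finite groups determined by a vector field: a short proof]{A short proof that finite groups of diffeomorphisms are topologically determined by a vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Turiel and Viruel showed that, for every finite group $G$ of diffeomorphisms of a connected manifold of dimension $\geq 2$, there is a complete $G$-invariant vector field whose continuous automorphisms are just the products of an element of $G$ and a map of the flow. Here a short and elementary proof is given. It replaces equivariant Morse theory by the Dirichlet cells of a single orbit, and it handles all actions at once, whatever their isotropy.
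\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

If a complete vector field $X$ is invariant under a group $G$, then its automorphism group contains both $G$ and the flow of $X$. When these generate all the automorphisms, $X$ is said to \emph{determine} $G$. Finding such an $X$ for a given $G$ is the inverse Galois problem for vector fields.

For finite groups and smooth automorphisms this problem was solved by Turiel and Viruel \cite{TV1}. Later Mundet i Riera \cite{MR} proved that, on a compact connected manifold, a generic invariant gradient field is a solution. Such gradient fields have many more \emph{continuous} automorphisms \cite[Example 6.2]{TV2}, so the topological problem needs a different construction. Turiel and Viruel found one in \cite{TV2}, and our purpose is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{TV2}}]\label{mainth}
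Suppose that $G$ is a finite group of diffeomorphisms of a connected $C^\infty$ manifold $M$ of dimension $m\geq 2$. Then $M$ carries a complete $G$-invariant vector field $X$, with flow $\Phi$, for which
$$G\times\RR\longrightarrow\Aut_0(X),\qquad (g,t)\longmapsto g\circ\Phi_t,$$
is an isomorphism onto the group $\Aut_0(X)$ of all homeomorphisms of $M$ that commute with $\Phi$.
\end{theorem}

The argument of \cite{TV2}, the only earlier one known to us, starts from an invariant Morse function \cite{WA}. An equivariant Morse lemma and a local surgery move its minima off the fixed sets, and a vector field built by induction on spheres is inserted around each minimum. This settles the almost free actions, and the general case is then reduced to them.

None of these steps is needed below. We cut $M$ into the $|G|$ Dirichlet cells of a free orbit and let each cell flow radially to an explicit limit cycle. The trajectories are marked near one point of that cycle, so that all the marks lie in one small ball and its translates. Finally, the cells are tied to one another by a vector field along the walls that separate them. The only fact used about the fixed sets is that they do not cover $M$.

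Three devices are taken from Turiel and Viruel: marking trajectories by different numbers of zeros (their \emph{chains}, \cite{TV1,TV2}), reading off the time on a circle with one zero (their \emph{pseudo-circles}, \cite{TV2}), and slowing a vector field down in order to extend it by zero \cite[Proposition 5.5]{TV1}. What we need of them is proved here. Dirichlet cells are classical, the limit cycle is that of the Hopf normal form, and Lemma \ref{lem-pass} is a Riemannian version of the familiar argument that the Gabriel graph of a finite set is connected \cite{GS,MS}.

\medskip
\noindent\textbf{Terminology:} Manifolds are Hausdorff, second countable and without boundary. Vector fields, and functions not otherwise qualified, are $C^\infty$. \emph{Invariant} refers to the action of $G$, whose identity is $e$, while a \emph{saturated} set is a union of trajectories. Our reference for Riemannian Geometry is \cite{LE}.

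\section{Preliminary notions}\label{sec-2}

Let $M$ be a connected complete Riemannian manifold with distance $d$, and write $d_q=d(q,\cdot)$. A \emph{segment} is a minimizing geodesic. We use the following textbook facts (see \cite[Chapters 5, 6 and 10]{LE}). Any two points are joined by a segment, and a minimizing path has no corners. Bounded vector fields are complete. An isometry that is the identity on a non-empty open set is the identity. The cut locus $\Cut(q)$ is closed, and a segment issuing from $q$ can meet it only at its far end. The map $\exp_q$ identifies a star-shaped open subset of $T_qM$ diffeomorphically with $M-\Cut(q)$. In these \emph{normal coordinates} $d_q(x)=|x|$, and for $x\neq 0$ the gradient $\nabla d_q$ is the unit vector $x/|x|$.

\begin{lemma}\label{lem-near}
Let $q$ be a point of a finite set $A\subset M$ that is nearest to $x\in M$, and let $y\neq x$ lie on a segment from $q$ to $x$. Then $y\notin\Cut(q)$ and $d_q(y)<d_r(y)$ for every $r\in A-\{q\}$.
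\end{lemma}

\begin{proof}
The first assertion was recalled above. If $r\in A$ and $d_r(y)\leq d_q(y)$, then
$$d_r(x)\leq d(x,y)+d_r(y)\leq d(x,y)+d_q(y)=d_q(x)\leq d_r(x).$$
So the path that runs from $x$ to $y$ along the given segment, and then to $r$ along a segment, is minimizing and hence a geodesic. It has the same initial arc and the same length as the given segment from $x$ to $q$. Therefore $r=q$.
\end{proof}

\begin{lemma}\label{lem-ext}
For any vector field $Z$ on an open set $U\subset M$ there is a function $\varphi>0$ on $U$ such that $\varphi Z$, extended by zero, is a bounded smooth vector field on $M$.
\end{lemma}

\begin{proof}
Take a partition of unity $\{\chi_k\}_{k\geq1}$ on $U$ with compact supports. Choose $\varepsilon_k>0$ so that $\varepsilon_k\chi_kZ$ and its covariant derivatives of order $\leq k$ are bounded by $2^{-k}$, and set $\varphi=\sum\varepsilon_k\chi_k$.
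\end{proof}

Three elementary facts about flows will also be used. If $Y$ is complete and $\psi\geq0$ is bounded, the regular trajectories of $\psi Y$ are the arcs into which the zeros of $\psi$ divide those of $Y$, with the same orientation. A continuous function that is monotone along a forward trajectory is constant on its $\omega$-limit, which is a saturated set. Lastly, an element of $\Aut_0(X)$ sends zeros to zeros, trajectories to trajectories, and the $\alpha$- and $\omega$-limits of a trajectory to those of its image.

\section{Proof of the theorem}\label{sec-3}

There are four steps. The first one constructs a vector field $Z$ on one cell, with a limit cycle. The second one spreads $Z$ over all the cells and adds a vector field along the walls, which gives $Y$. In the third one, zeros are placed on $Y$ in order to obtain $X$. The last step computes $\Aut_0(X)$.

\subsection{The cells and the radial vector field}\label{sec-3.1}

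Give $M$ a complete invariant Riemannian metric, for instance the sum of the translates of any complete one. Each $g\neq e$ has a closed and nowhere dense set of fixed points, so some $p\in M$ is fixed by $e$ alone. Set $P=G\cdot p$ and define the \emph{cell} of $q\in P$ by
$$U_q=\{x\in M-\Cut(q)\colon d_q(x)<d_r(x)\text{ for all }r\in P-\{q\}\}.$$
The cells are open and disjoint, and $g\cdot U_q=U_{g\cdot q}$. By Lemma \ref{lem-near}, $U_q$ is star-shaped in normal coordinates at $q$, and the closures $\overline U_q$ cover $M$. Let $S$ be the complement of the union of the cells.

After multiplying the metric by a constant, we may suppose that $U_p$ contains the ball $\{d_p\leq3\}$. Write the normal coordinates on $U_p$ as $x=(z,w)\in\CC\times\RR^{m-2}$. Choose a function $\chi\colon U_p\to[0,1]$ that equals $1$ for $|x|\leq2$ and $0$ for $|x|\geq3$, and let $Z$ be the vector field on $U_p$ given by
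$$\dot z=-z+\chi(x)\,(2+i-|z|^2)\,z,\qquad \dot w=-w.$$

For $|x|\geq3$ one has $Z=-d_p\nabla d_p$. For $|x|\geq2$,
$$\tfrac12\,Z|x|^2=-|x|^2+\chi(x)(2-|z|^2)|z|^2\leq-4+1<0.$$
Hence every trajectory of $Z$ enters the ball $N=\{|x|<2\}$ and remains in it. On $N$ the equations become
\begin{equation}\label{eq-hopf}
\dot z=(1+i-|z|^2)\,z,\qquad\dot w=-w.
\end{equation}
Thus the circle $C=\{|z|=1,\ w=0\}$ is a periodic trajectory, and the $\omega$-limit of a point of $N$ is $C$ if $z\neq0$ and $p$ if $z=0$.

\subsection{Construction of a vector field along the walls}\label{sec-3.2}

A \emph{pass} between two different points $q,r\in P$ is the midpoint $a$ of a segment from $q$ to $r$ such that every other point of $P$ is strictly farther from $a$ than $q$ and $r$ are.

\begin{lemma}\label{lem-pass}
For every non-empty proper subset $A$ of $P$ there is a pass between a point of $A$ and a point of $P-A$.
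\end{lemma}

\begin{proof}
Take $q\in A$ and $r\in P-A$ with $d(q,r)$ minimal, and let $a$ be the midpoint of a segment joining them. Apply Lemma \ref{lem-near} with $y=a$, first to $A$ and $x=r$, and then to $P-A$ and $x=q$.
\end{proof}

Choose one such pass for each $A$, and let $E$ be the finite set formed by these passes and their translates. Let $D_a$ be the open ball of radius $\delta$ around $a\in E$, and let $D$ be the union of these balls. A pass $a$ between $q$ and $r$ belongs to $S$ and to neither cut locus, and $\nabla d_q=-\nabla d_r$ at $a$. So for $\delta$ small the balls are disjoint, $D_a$ misses $\Cut(q)\cup\Cut(r)$, and on $D_a$ one has
$$\nabla d_q\neq\nabla d_r,\qquad 3<d_q,\,d_r<d_u\quad(u\in P-\{q,r\}).$$
Consequently $s_a=d_q-d_r$ is a submersion on $D_a$. Its negative set is $D_a\cap U_q$ and its positive set is $D_a\cap U_r$. Its zero set is a hypersurface $H_a=D_a\cap S$ contained in $\overline U_q\cap\overline U_r$, which we call a \emph{wall}.

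Take a function $\beta$ with compact support in $D$ and a strict local maximum at every point of $E$. By averaging we may suppose it invariant. On each $D_a$ let $W$ be the component of $\nabla\beta$ tangent to the level sets of $s_a$, and set $W=0$ outside $D$. This vector field is invariant, because $s_{g\cdot a}\circ g=\pm s_a$, and it satisfies
\begin{equation}\label{eq-wall}
Ws_a=0,\qquad W\beta=|W|^2.
\end{equation}
Moreover \emph{$W$ is not identically zero on any wall}. Indeed, on $H_a$ it is the gradient of $\beta|_{H_a}$, which has a strict local maximum at $a$, and $\dim H_a\geq1$.

Now extend $\varphi Z$ by zero as in Lemma \ref{lem-ext}, and define
$$Y=W+\sum_{g\in G}g_*(\varphi Z).$$
The vector field $Y$ is invariant and bounded, hence complete. It equals $W$ on $S$ and $W+\varphi Z$ on $U_p$.

\begin{lemma}\label{lem-flow}
The set $S$ and every cell are $Y$-saturated, and every forward trajectory of $Y$ in $U_p$ enters $N$.
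\end{lemma}

\begin{proof}
By \eqref{eq-wall} the flow of $W$ preserves $S$, and $Y=W$ there. So $S$ is saturated, and so are the disjoint open sets $U_q$ that make up its complement.

Let $\gamma\colon[0,\infty)\to U_p$ be an integral curve of $Y$. If $\gamma$ reaches the ball $\{|x|\leq3\}$, or if it eventually avoids $\supp W$, then from some time on it follows a trajectory of $Z$, and so it enters $N$. Suppose that neither happens. Then $W\neq0$, so $P\neq\{p\}$, and we can consider the continuous function
$$\sigma=\min_{u\in P-\{p\}}d_u-d_p,$$
which is positive on $U_p$. Outside $\supp W$ the curve $\gamma$ runs along a segment towards $p$, and $\sigma$ does not decrease by the triangle inequality. If $D_a$ meets $U_p$, then $a$ is a pass between $p$ and some $r$. On $D_a\cap U_p$ one has $\sigma=d_r-d_p$, so \eqref{eq-wall} gives
$$Y\sigma=\varphi\,d_p\,\bigl(1-\langle\nabla d_p,\nabla d_r\rangle\bigr)>0.$$
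Hence $\sigma\circ\gamma$ is non-decreasing.

As $\gamma$ meets the compact set $\supp W$ at arbitrarily large times, it has an $\omega$-limit point $y\in\supp W\subset D$. Since $\sigma(y)\geq\sigma(\gamma(0))>0$, this point lies in $D\cap U_p$, and therefore $Y\sigma(y)>0$. But $\sigma$ is constant on the $\omega$-limit of $\gamma$, which contains the trajectory of $y$. This is a contradiction.
\end{proof}

\subsection{Construction of the chains}\label{sec-3.3}

Let $V$ be the set of points of $U_p-C$ whose $Y$-trajectory has $\omega$-limit $C$. By Lemma \ref{lem-flow} and \eqref{eq-hopf}, $V\cup C$ is the saturation of $\{x\in N\colon z\neq0\}$, and all the other points of $U_p$ tend to $p$. Thus $V\cup C$ and $V$ are open. Also $V$ is dense in $U_p$, because it is dense in $N$ and every trajectory in $U_p$ meets $N$.

Set $L=(|z|-1)^2+|w|^2$. The tube $\{L\leq1/4\}$ around $C$ lies in $N$, and on it
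$$ZL=-2|z|(1+|z|)(|z|-1)^2-2|w|^2\leq-L.$$
So each trajectory in $V$ crosses the hypersurface $\Sigma=\{L=1/4\}$ exactly once, and transversally. The flow of $Y$ therefore identifies $V$ with $\RR\times\Sigma$. Let $\pi\colon V\to\Sigma$ be the projection.

Choose a dense sequence $b_1,b_2,\dots$ of different points of $\Sigma$, and set $T_n=\pi^{-1}(b_n)$. Since $\dim\Sigma\geq1$, both $\bigcup_{n\geq n_0}T_n$, for any $n_0$, and $V'=V-\bigcup_{n\geq1}T_n$ are dense in $V$.

Fix a point $c\in C$. Every $T_n$ accumulates at $c$, so we can choose a set $F_n\subset T_n$ of exactly $n$ points, all within distance $1/n$ of $c$. Then $F=\{c\}\cup\bigcup_nF_n$ is a compact subset of $U_p$. Take an invariant function $\psi\colon M\to[0,1]$ whose zero set is $G\cdot F$, and define
$$X=\psi Y.$$
This vector field is invariant and complete. From now on trajectories and limits are those of $X$, and $\Phi$ is its flow. One has:

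\begin{enumerate}[label={\rm (\arabic*)}]
\item\label{X1} The zeros of $X$ in $V\cup C$ are the points of $F$, and $C-\{c\}$ is a single non-periodic trajectory.

\item\label{X2} For $x\in V'$ the trajectory of $x$ is $\pi^{-1}(\pi(x))$, and its $\omega$-limit is $C$.

\item\label{X3} Each $T_n$ is a \emph{chain}: the $n$ zeros in $F_n$ divide it into $n+1$ regular trajectories, and two consecutive zeros are the $\alpha$- and $\omega$-limits of one of them. Besides, $T_n$ is the union of \emph{all} the trajectories whose $\alpha$- or $\omega$-limit is a point of $F_n$. Indeed, such a trajectory meets the saturated open set $V$, and $\pi$ is constant along it, hence equal to $b_n$.

\item\label{X4} On the saturated set $S$ one has $X=\psi W$ and $\psi>0$. So by \eqref{eq-wall}, $\beta$ is strictly increasing along every regular trajectory in $S$.

\item\label{X5} The circles $g\cdot C$ are the only $\omega$-limits that contain a regular point. Indeed, the $\omega$-limit of a point of $U_p$ is $C$, $p$ or a point of $F$, and the other cells are translates of $U_p$. The $\omega$-limit of a point of $S$ is a saturated subset of $S$ on which $\beta$ is constant, so it consists of zeros by \ref{X4}.
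\end{enumerate}

\subsection{$X$ determines $G$}\label{sec-3.4}

We first find the automorphisms on one cell.

\begin{proposition}\label{pro-cell}
If $f\in\Aut_0(X)$ and $f(C)=C$, then $f=\Phi_t$ on $\overline U_p$ for some $t\in\RR$.
\end{proposition}

\begin{proof}
By \ref{X1}, $f(c)=c$. Since $V\cup C$ is a neighborhood of $c$ and the sets $F_n$ converge to $c$, there is an $n_0$ such that $f(F_n)$ and $f^{-1}(F_n)$ lie in $V$ for all $n\geq n_0$.

Let $n\geq n_0$. The points of $f(F_n)$ are zeros in $V$, and each is joined to the next by a trajectory. By \ref{X1} and \ref{X3} they all belong to a single $F_k$, and $k\geq n$ by counting. In the same way $f^{-1}(F_k)$ lies in a single $F_j$, which must be $F_n$. So $k=n$ and $f(F_n)=F_n$. By \ref{X3}, $f(T_n)=T_n$. In other words, $\pi\circ f=\pi$ on the dense subset $\bigcup_{n\geq n_0}T_n$ of $V$.

Now let $x\in V'$. The point $f(x)$ is not in $C$ and its $\omega$-limit is $f(C)=C$, so $f(x)\in V$. By continuity $\pi(f(x))=\pi(x)$, and then \ref{X2} gives $f(x)=\Phi_t(x)$ for some $t$. As $f$ commutes with the flow, $f=\Phi_t$ on the trajectory of $x$, and hence on its $\omega$-limit $C$. But $C-\{c\}$ is a non-periodic trajectory, so $t$ does not depend on $x$. Therefore $f=\Phi_t$ on $V'$, which is dense in $\overline U_p$.
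\end{proof}

\begin{corollary}\label{cor-cell}
Given $f\in\Aut_0(X)$ and $q\in P$, there is $(g,t)\in G\times\RR$ such that $f=g\circ\Phi_t$ on $\overline U_q$.
\end{corollary}

\begin{proof}
Write $q=h\cdot p$. By \ref{X5}, $f(h\cdot C)=k\cdot C$ for some $k\in G$. Apply Proposition \ref{pro-cell} to $k^{-1}\circ f\circ h$, and take $g=kh^{-1}$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{mainth}]
The map $(g,t)\mapsto g\circ\Phi_t$ is a homomorphism because $X$ is invariant. If $g\circ\Phi_t=\Id$, then $g\cdot p=p$ since $X(p)=0$. So $g=e$, and $t=0$ by \ref{X1}. Thus the map is injective.

To see that it is onto, let $f\in\Aut_0(X)$. By Corollary \ref{cor-cell} we may assume that $f=\Id$ on $\overline U_p$. Set
$$A=\{q\in P\colon f=\Id\text{ on }\overline U_q\}.$$
The sets $\overline U_q$ cover $M$, so it is enough to show that $A=P$. If not, $E$ contains a pass $a$ between some $q\in A$ and some $r\in P-A$. Write $f=g\circ\Phi_t$ on $\overline U_r$, and choose $y\in H_a$ with $W(y)\neq0$. Since $y\in\overline U_q\cap\overline U_r$,
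$$g\cdot\Phi_t(y)=f(y)=y.$$
As $\beta$ is invariant, $\beta(\Phi_t(y))=\beta(y)$, and \ref{X4} gives $t=0$. Thus $g$ fixes $y$, and so it permutes the two points of $P$ nearest to $y$, namely $q$ and $r$. But $g\cdot r=f(r)\neq f(q)=q$. Hence $g\cdot r=r$, which forces $g=e$. Then $r\in A$, a contradiction.
\end{proof}

\section{An example}\label{sec-4}

\begin{example}
Let $G$ be generated by the reflection $(x_1,x_2)\mapsto(-x_1,x_2)$ of the Euclidean plane, and take $p=(4,0)$. The cells are the half-planes $x_1>0$ and $x_1<0$, the set $S$ is the axis $x_1=0$, and the only pass is the origin. The pseudo-circles of $X$ are the unit circles centered at $(\pm4,0)$. On the axis $X$ is a positive multiple of $(\partial\beta/\partial x_2)\,\partial/\partial x_2$.

This example shows why $W$ is needed. Without it $X$ would vanish on the whole axis, and the map equal to $\Phi_1$ on one half-plane and to the identity on the other would be a continuous automorphism not of the form $g\circ\Phi_t$.
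\end{example}

\end{document}
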